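\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dom}{\boldsymbol{d}}
\newcommand{\ran}{\boldsymbol{r}}

\begin{document}

\title[Universal semigroupoids of ordered semigroups]{Universal semigroupoids of ordered semigroups and their algebras}
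\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinberg identified the algebra of an inverse semigroup with the convolution algebra of its universal groupoid, and Kudryavtseva extended this to restriction semigroups with local units. We show that these theorems depend only on three properties of the natural partial order. For any semigroup $S$ with an order having these properties, the filters of $S$ form an ample semigroupoid $\sC(S)$, the semigroup $S$ embeds into a universal Booleanization made of compact-open subsets of $\sC(S)$, and $KS\cong K\sC(S)$. In characteristic zero the three properties are also necessary for an isomorphism adapted to the order, and $\sC(S)$ is unique. As applications we obtain:
\begin{itemize}
\item the universal Booleanization and the isomorphism theorem for all restriction semigroups, with no assumption of local units or non-degeneracy;
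\item a description of all semigroups with a subsemilattice for which the isomorphism theorem holds with an ample category and its slices;
\item the isomorphism theorem for all locally inverse semigroups, and a single identity which decides whether it holds for a biEhresmann semigroup with its two-sided order.
\end{itemize}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A semigroup algebra often has a second basis whose multiplication is much simpler than that of the given one. For a finite semilattice, M\"obius inversion produces a basis of orthogonal idempotents \cite{Sol67}. For a finite inverse semigroup it produces a basis which multiplies like the arrows of a groupoid \cite{St06}. Similar changes of basis have been found for range semigroups \cite{S17,S18}, for certain $P$-Ehresmann, locally adequate and reduced $E$-Fountain semigroups \cite{W17,JL16,S21,S24}, and for semigroups with central or commuting idempotents \cite{St22,Sh23}. These results are proved under finiteness assumptions, typically that every element has finitely many elements below it.

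Without such an assumption, topology takes the place of M\"obius inversion. Steinberg \cite{St10} proved that the algebra of any inverse semigroup is the convolution algebra of Paterson's universal groupoid \cite{Paterson}. Building on the dualities of \cite{CG21,Kud25}, Kudryavtseva \cite{Kud} associated an ample category $\sC(S)$ to every restriction semigroup $S$ with local units. She showed that $S$ embeds into the Boolean restriction semigroup of compact slices of $\sC(S)$, that non-degenerate morphisms from $S$ to Boolean restriction semigroups with local units extend along this embedding, and that $KS\cong K\sC(S)$, see \cite[Theorems 1.1, 6.11 and 9.5]{Kud}. Bice, Jones and Kudryavtseva \cite{BJK26} have since introduced algebras of Hausdorff ample semicategories, whose arrows need not have range units, and have represented semi-Boolean restriction semigroups in such semicategories.

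In this paper we carry out the construction of \cite{Kud} using nothing but a partial order, and we determine the orders for which it works. Let $S$ be a semigroup with a partial order $\leq$. Write $s\dn=\{a\in S\colon a\leq s\}$, and let $\zeta_s\colon S\to\Z$ be the characteristic function of $s\dn$. We call the order \emph{admissible} if the following conditions hold for all $s,t\in S$:
\begin{enumerate}
\item[(A1)] if $a,b\leq s$, then the pointwise product $\zeta_a\zeta_b$ is a finite integral linear combination of the functions $\zeta_c$, $c\in S$;
\item[(A2)] $(st)\dn=s\dn t\dn$;
\item[(A3)] if $a_1,a_2\leq s$, $b_1,b_2\leq t$ and $u\leq a_1b_1,a_2b_2$, then $u\leq ab$ for some $a\leq a_1,a_2$ and $b\leq b_1,b_2$.
\end{enumerate}
When the principal downsets are semilattices, these conditions just say that multiplication $s\dn\times t\dn\to(st)\dn$ is a surjective morphism of semilattices. Our main result combines Theorems \ref{th:construction}, \ref{th:isom}, \ref{th:converse} and \ref{th:univ}. For a compact, open and Hausdorff set $V$, we denote by $KV$ the module of locally constant functions $V\to K$, extended by zero.

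\begin{theorem}\label{th:intro1}
Let $S$ be a semigroup with a partial order and $K$ a non-zero commutative unital ring.
\begin{enumerate}
\item Suppose that the order is admissible. Then the filters of $S$ form an ample semigroupoid $\sC(S)$, in which the set $U_s$ of filters containing $s$ is compact, open and Hausdorff. The map $s\mapsto U_s$ embeds $S$ into a locally Boolean semigroup $\sL(S)$, and every flat morphism from $S$ to a locally Boolean semigroup extends uniquely to $\sL(S)$. The map $s\mapsto\chi_{U_s}$ extends to an isomorphism of algebras
$$KS\cong K\sC(S),$$
which takes the span of $s\dn$ onto $KU_s$ for each $s$.
\item Conversely, let $K$ have characteristic zero, and let $V_s$, $s\in S$, be compact, open and Hausdorff subsets of an ample semigroupoid $\mC$. Suppose that $s\mapsto\chi_{V_s}$ extends to an isomorphism of algebras $KS\to K\mC$ which takes the span of $s\dn$ onto $KV_s$ for each $s$. Then the order is admissible, and there is a topological isomorphism $\mC\to\sC(S)$ taking each $V_s$ to $U_s$.
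\end{enumerate}
\end{theorem}

By part (2), every isomorphism over $\Z$ of the form $s\mapsto\sum_{a\leq s}\delta_a$ onto the algebra of a discrete semigroupoid is an instance of part (1). The use of filters goes back to the description of the universal groupoid in \cite{Lenz08,LMS13}. Condition (A3) is a form of the stability condition from Berry's work in domain theory \cite{B78}.

The first application removes the additional hypotheses from the three theorems of \cite{Kud} quoted above. It is proved in Section \ref{s:restr}.

\begin{theorem}\label{th:intro2}
Let $S$ be an arbitrary restriction semigroup with its natural partial order.
\begin{enumerate}
\item $\sC(S)$ is an ample semicategory, and $KS\cong K\sC(S)$.
\item $S$ embeds into the Boolean restriction semigroup $\sB(S)$ of compact slices of $\sC(S)$. Every $(\cdot\,,{}^*)$-morphism from $S$ to any Boolean restriction semigroup extends uniquely to an additive morphism on $\sB(S)$.
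\item If $S$ has local units, then $\sC(S)$ is the universal category of \cite{Kud}. Otherwise $KS$ is not isomorphic to the algebra of any ample category.
\end{enumerate}
\end{theorem}

The second application concerns a semigroup $S$ with a subsemilattice $E$. Theorem \ref{th:E} tells when the two-sided order defined by $E$ is admissible. This is always so if $E$ is central. For a biEhresmann semigroup it is so if and only if
\begin{equation}\label{eq:identity}
xu^*v^*y=(xu^*y)^+\,xv^*y\,(xu^*y)^*
\end{equation}
holds identically. This goes beyond Stein's theorem \cite{S18} in two directions, since it needs neither finite downsets nor a one-sided restriction identity. Some condition is unavoidable, as monoids of binary relations show (Example \ref{ex:relations}). In Theorem \ref{th:categories} we find all pairs $(S,E)$ for which the isomorphism theorem holds in the original form of \cite{Kud}, with an ample category, compact slices and $E$ spanning the diagonal. This class is strictly larger than that of restriction semigroups with local units.

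The third application is to regular semigroups. We prove in Theorem \ref{th:locinv} that the natural partial order of a regular semigroup is admissible if and only if the semigroup is locally inverse. Thus Steinberg's theorem extends to all locally inverse semigroups, and for the natural order it extends to no other regular semigroups in characteristic zero.

The paper is organized as follows. Section \ref{s:prelim} fixes terminology, and Section \ref{s:ample} introduces ample semigroupoids and their algebras. In Section \ref{s:universal} we construct $\sC(S)$ and prove the isomorphism theorem and its converse. Section \ref{s:bool} treats the universal property. The applications occupy Sections \ref{s:E}, \ref{s:restr} and \ref{s:locinv}. Section \ref{s:last} records the limits of our results.

\section{Preliminaries}\label{s:prelim}

Throughout, $K$ is a non-zero commutative unital ring. It has \emph{characteristic zero} if $\Z\to K$ is injective. For a subset $A$ of a semigroup $S$, we write $KA$ for the span of $A$ in the semigroup algebra $KS$. A \emph{filter} of a poset is a non-empty, upward closed and downward directed subset. We write $A\up$ for the upward closure of $A$, so that $s\up$ is a principal filter.

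\subsection{Restriction and biEhresmann semigroups}
We use the terminology of \cite{Kud}. An \emph{Ehresmann semigroup} is a semigroup with a unary operation $^*$ satisfying
$$xx^*=x,\qquad x^*y^*=y^*x^*=(x^*y^*)^*,\qquad (xy)^*=(x^*y)^*.$$
Its \emph{projections} $s^*$ form a subsemilattice $P(S)$, and $(se)^*=s^*e$ for $e\in P(S)$. It is \emph{biEhresmann} if it also has an operation $^+$ which satisfies the dual identities and has the same projections. It is a \emph{restriction semigroup} if $x^*y=y(xy)^*$ holds identically. A \emph{range semigroup} is a biEhresmann semigroup satisfying the latter identity.

Let $S$ be a restriction semigroup. Its \emph{natural partial order} is given by $a\leq s$ if and only if $a\in sP(S)$, or equivalently $a=sa^*$. We say that $S$ has \emph{local units} if $s\in P(S)s$ for all $s$. Elements $s,t$ are \emph{compatible} if $st^*=ts^*$.

\begin{definition} (Boolean restriction semigroups, \cite{Kud25})
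A restriction semigroup $T$ is \emph{Boolean} if it has a zero which is a projection, $P(T)$ is a generalized Boolean algebra, any two compatible elements have a join, and $(s\vee t)u=su\vee tu$ whenever $s\vee t$ exists. A $(\cdot\,,{}^*)$-morphism of Boolean restriction semigroups is \emph{additive} if it preserves the zero and the joins of compatible pairs.
\end{definition}

\subsection{Locally Stone spaces}
A \emph{Stone set} in a topological space is a compact, open and Hausdorff subset. The space is \emph{locally Stone} if its Stone sets form a basis. It need not be Hausdorff. In such a space every Stone set $V$ is a Stone space, and the Stone sets contained in $V$ are its clopen subsets. They form a Boolean algebra $\mB(V)$. Morphisms of Boolean algebras preserve $0$ and $1$, and we allow $0=1$.

We shall often use the following standard fact: \emph{every open cover of a Stone space is refined by a finite partition into clopen sets}.

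If $Y$ is an open subset of a locally Stone space $X$, then $KY\subseteq K^X$ denotes the span of the characteristic functions of the Stone sets contained in $Y$. The functions in $KX$ separate the points of $X$ and have no common zero.

\section{Ample semigroupoids and admissible orders}\label{s:ample}

\subsection{Ample semigroupoids and their algebras}
As in \cite{BJK26}, a \emph{semigroupoid} is a set $\mC$ with a product defined on a subset $\mC^{(2)}\subseteq\mC\times\mC$, such that $(xy)z$ is defined if and only if $x(yz)$ is, and then the two are equal. For $V,W\subseteq\mC$, we let $VW$ be the set of all defined products $xy$ with $x\in V$ and $y\in W$.

\begin{definition} (Ample semigroupoids)
A semigroupoid $\mC$ with a locally Stone topology is \emph{ample} if $\mC^{(2)}$ is closed in $\mC\times\mC$ and the product $\mC^{(2)}\to\mC$ is a local homeomorphism.
\end{definition}

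\begin{proposition}\label{prop:conv}
If $\mC$ is an ample semigroupoid, then $K\mC$ is an associative algebra under the convolution $(f*g)(z)=\sum_{xy=z}f(x)g(y)$.
\end{proposition}

\begin{proof}
Let $V,W$ be Stone sets. The set $(V\times W)\cap\mC^{(2)}$ is open in $\mC^{(2)}$ and closed in $V\times W$, so it is a Stone space. Partition it into finitely many clopen sets, each of which is mapped by the product homeomorphically onto an open set $Z_i$. The $Z_i$ are Stone sets, each point has finitely many factorizations in $V\times W$, and $\chi_V*\chi_W=\sum_i\chi_{Z_i}$. Hence convolution is well defined on $K\mC$. For Stone sets $V_1,V_2,V_3$, both bracketings of $\chi_{V_1}*\chi_{V_2}*\chi_{V_3}$, evaluated at $z$, count the triples in $V_1\times V_2\times V_3$ with product $z$. Associativity follows by linearity.
\end{proof}

\begin{example}
A topological category $\mC$ is \emph{ample} \cite{Kud25} if its unit space $\mC^{(0)}$ is locally compact and Hausdorff and its compact slices form a basis. Here a \emph{slice} is an open set which the domain map takes homeomorphically onto an open subset of $\mC^{(0)}$. Such a category is an ample semigroupoid. Indeed, $\mC^{(2)}$ is closed because $\mC^{(0)}$ is Hausdorff. The product is open by \cite[Proposition 6.9]{Kud25}, and it is injective on the composable pairs from any two slices. Every Stone set is a finite disjoint union of compact slices, so $K\mC$ is the algebra considered in \cite{Kud}.
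\end{example}

\subsection{Admissible orders}
Admissible orders were defined in the introduction by (A1)--(A3). Note that (A2) makes multiplication order preserving. If every principal downset is finite, then (A1) holds by M\"obius inversion. In our applications the downsets are semilattices, and we use the following criterion.

\begin{lemma}\label{lem:meets}
Suppose that every principal downset of $S$ is a meet-semilattice. Then the order is admissible if and only if, for all $s,t\in S$, the map $(a,b)\mapsto ab$ is a surjective morphism of semilattices $s\dn\times t\dn\to(st)\dn$.
\end{lemma}

\begin{proof}
Condition (A1) holds since $\zeta_a\zeta_b=\zeta_{a\wedge b}$. Condition (A2) says that the map is well defined and onto. Given (A2), condition (A3) says that $a_1b_1\wedge a_2b_2\leq(a_1\wedge a_2)(b_1\wedge b_2)$, and the opposite inequality is automatic.
\end{proof}

\begin{definition} (Models)
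Let $S$ be a semigroup with a partial order. A \emph{model} of $(S,\leq)$ over $K$ is an ample semigroupoid $\mC$ with Stone sets $V_s$, $s\in S$, such that $s\mapsto\chi_{V_s}$ extends to an isomorphism of algebras $\Phi\colon KS\to K\mC$ with $\Phi(Ks\dn)=KV_s$ for all $s$.
\end{definition}

\section{The universal semigroupoid and the isomorphism}\label{s:universal}

\subsection{The space of filters}
In this subsection $S$ is a poset satisfying (A1). Let $\sC(S)$ be the set of its filters, and put $U_s=\{F\in\sC(S)\colon s\in F\}$. We give $\sC(S)$ the topology generated by the sets $U_s$ and $U_s\setminus U_a$, where $a\leq s$. Observe that $U_a\subseteq U_s$ if and only if $a\leq s$, and that $U_s\cap U_t=\bigcup_{u\leq s,t}U_u$.

\begin{lemma}\label{lem:filters}\mbox{}
\begin{enumerate}
\item The functions $\zeta_c$ are linearly independent over $K$.
\item For every filter $F$ and finite set $A\subseteq S$ there is $p\in F$ with $A\cap F=A\cap p\up$.
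\item If $a,b$ have a common upper bound, then there are a finite set $C(a,b)\subseteq a\dn\cap b\dn$ and integers $n_c$ such that
\begin{equation}\label{eq:meet}
\chi_{U_a}\chi_{U_b}=\sum_{c\in C(a,b)}n_c\chi_{U_c},\qquad U_a\cap U_b=\bigcup_{c\in C(a,b)}U_c.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A$ is finite and $c$ is maximal in $A$, then $\sum_{d\in A}k_d\zeta_d$ takes the value $k_c$ at $c$. This proves independence. (The same argument appears in \cite[Theorem 9.5]{Kud}.)

(2) Take any $p\in F$ lying below all elements of $A\cap F$.

(3) Write $\zeta_a\zeta_b=\sum_{c\in C(a,b)}n_c\zeta_c$ with non-zero integers $n_c$. As in (1), the maximal elements of $C(a,b)$, and hence all its elements, lie in $a\dn\cap b\dn$. Since $\chi_{U_c}(p\up)=\zeta_c(p)$, the first equality in \eqref{eq:meet} holds over $\Z$ at principal filters. By (2) it holds at all filters. It implies the second equality.
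\end{proof}

\begin{proposition}\label{prop:space}\mbox{}
\begin{enumerate}
\item The space $\sC(S)$ is locally Stone, and the principal filters are dense in it. Each $U_s$ is a Stone set, and $\mB(U_s)$ is generated by the sets $U_a$ with $a\leq s$.
\item The map $s\mapsto\chi_{U_s}$ extends to an isomorphism of modules $KS\to K\sC(S)$ which takes $Ks\dn$ onto $KU_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A filter $F\in U_s$ equals $(F\cap s\dn)\up$, so we may identify $U_s$ with the set of filters of $s\dn$. These correspond to the order-preserving maps $\varphi\colon s\dn\to\{0,1\}$ such that $\varphi(s)=1$, and $\varphi(a)=\varphi(b)=1$ implies $\varphi(c)=1$ for some $c\in C(a,b)$. Each of these conditions involves finitely many coordinates, so $U_s$ is a closed subset of $\{0,1\}^{s\dn}$.

Let $\tau$ be the resulting Stone topology on $U_s$. Its clopen sets are the Boolean combinations of the $U_a$ with $a\leq s$, and these are open in $\sC(S)$. Conversely, for $b\leq t$ the sets
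$$U_s\cap U_t=\bigcup_{u\leq s,t}U_u,\qquad U_s\cap(U_t\setminus U_b)=\bigcup_{u\leq s,t}\Big(U_u\setminus\bigcup_{c\in C(u,b)}U_c\Big)$$
are $\tau$-open. Hence $\tau$ is the relative topology. The open sets $U_s$ cover $\sC(S)$, which is therefore locally Stone. Density follows from Lemma \ref{lem:filters}(2).

(2) Evaluation at principal filters and Lemma \ref{lem:filters}(1) give injectivity. By \eqref{eq:meet}, the image of $Ks\dn$ is closed under pointwise multiplication. So the members of $\mB(U_s)$ whose characteristic functions lie in this image form a Boolean subalgebra. It contains the generators $U_a$, whence the image is $KU_s$. Finally, every Stone set is a finite disjoint union of Stone sets, each contained in some $U_s$. This gives surjectivity.
\end{proof}

\subsection{The product of filters}
Now let $S$ be a semigroup with an order satisfying (A1). We look for a partial product $F\cdot G$ on $\sC(S)$ with the following property of unique factorization:
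\begin{enumerate}
\item[(UF)] for all $s,t\in S$, the product maps the set of composable pairs in $U_s\times U_t$ bijectively onto $U_{st}$.
\end{enumerate}

\begin{lemma}\label{lem:rigid}
Suppose that a partial product on $\sC(S)$ satisfies {\rm(UF)}. Then multiplication in $S$ is order preserving. If $(F,G)\in U_s\times U_t$ and $F\cdot G=H$, then
\begin{equation}\label{eq:factor}
(a\in F\text{ and }b\in G)\quad\Leftrightarrow\quad ab\in H\qquad\text{for all }a\leq s,\ b\leq t.
\end{equation}
Consequently, at most one partial product satisfies {\rm(UF)}.
\end{lemma}

\begin{proof}
If $a\leq s$ and $b\leq t$, then $U_{ab}=U_aU_b\subseteq U_sU_t=U_{st}$, so $ab\leq st$. The forward implication in \eqref{eq:factor} is clear. If $ab\in H$, then $H$ has a factorization in $U_a\times U_b\subseteq U_s\times U_t$, which must be $(F,G)$. Since \eqref{eq:factor} recovers $F$ and $G$ from $H$, $s$ and $t$, it determines all composable pairs and their products.
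\end{proof}

\begin{theorem}\label{th:construction}
If the order is admissible, then there is a partial product on $\sC(S)$ satisfying {\rm(UF)}, and it makes $\sC(S)$ an ample semigroupoid.
\end{theorem}

\begin{proof}
Let $H\in U_{st}$. The set $N=\{(a,b)\in s\dn\times t\dn\colon ab\in H\}$ contains $(s,t)$ and is upward closed in $s\dn\times t\dn$ by (A2). If $(a_1,b_1),(a_2,b_2)\in N$, choose $u\in H$ below $a_1b_1$ and $a_2b_2$. Then (A3) provides a common lower bound of the two pairs in $N$. Thus $N$ is a filter. A filter of a product of two posets is the product of its two projections, which are filters. So there is a unique pair $(F,G)\in U_s\times U_t$ satisfying \eqref{eq:factor}. Denote it by $\lambda_{s,t}(H)$.

For $a\leq s$ and $b\leq t$ we have $\lambda_{s,t}^{-1}(U_a\times U_b)=U_{ab}$, and $\lambda_{a,b}$ is the restriction of $\lambda_{s,t}$ to $U_{ab}$. In particular $\lambda_{s,t}\colon U_{st}\to U_s\times U_t$ is continuous, by Proposition \ref{prop:space}(1).

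For filters $F,G$ put $F\cdot G=\{ab\colon a\in F,\ b\in G\}\up$. We claim that $\lambda_{s,t}(H)=(F,G)$ implies $F\cdot G=H$. Every pair in $F\times G$ lies above a pair in $N$, so $F\cdot G\subseteq H$. Every element of $H$ lies above some $u\in H$ with $u\leq st$. By (A2), $u=ab$ with $a\leq s$ and $b\leq t$, and then $(a,b)\in N$. This proves the claim. In particular $\lambda_{s,t}$ is injective, so it is a homeomorphism onto a closed subset of $U_s\times U_t$.

Declare a pair composable if it lies in the image of some $\lambda_{s,t}$. Then
\begin{equation}\label{eq:pairs}
\sC(S)^{(2)}\cap(U_s\times U_t)=\lambda_{s,t}(U_{st}).
\end{equation}
Indeed, let $(F,G)=\lambda_{s',t'}(H)\in U_s\times U_t$. Choose $a\in F$ below $s,s'$ and $b\in G$ below $t,t'$. Then $ab\in H$ and $(F,G)=\lambda_{a,b}(H)=\lambda_{s,t}(H)$. Since the open sets $U_s\times U_t$ cover $\sC(S)\times\sC(S)$, it follows from \eqref{eq:pairs} that $\sC(S)^{(2)}$ is closed. On the set \eqref{eq:pairs} the product is the inverse of $\lambda_{s,t}$. So it is a local homeomorphism and satisfies (UF).

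It remains to prove associativity. Applying (UF) twice, we see that either bracketing maps its domain in $U_{a_1}\times U_{a_2}\times U_{a_3}$ bijectively onto $U_{a_1a_2a_3}$. Suppose that $H=(F_1\cdot F_2)\cdot F_3$ is defined, and pick $s_i\in F_i$. Then $H=G_1\cdot(G_2\cdot G_3)$ for some $G_i\in U_{s_i}$. For $a_i\leq s_i$, uniqueness of factorizations gives
$$a_i\in F_i\text{ for all }i\quad\Leftrightarrow\quad a_1a_2a_3\in H\quad\Leftrightarrow\quad a_i\in G_i\text{ for all }i.$$
Hence $F_i=G_i$ for all $i$, and $F_1\cdot(F_2\cdot F_3)$ is defined and equals $H$. The opposite direction is symmetric.
\end{proof}

\begin{definition} (The universal semigroupoid)
We call $\sC(S)$, with this product, the \emph{universal semigroupoid} of $(S,\leq)$.
\end{definition}

\subsection{The isomorphism theorem and its converse}

\begin{theorem}\label{th:isom}
If the order on $S$ is admissible, then $\sC(S)$ with the sets $U_s$ is a model of $(S,\leq)$ over every $K$. In particular, $KS\cong K\sC(S)$.
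\end{theorem}

\begin{proof}
By (UF) we have $\chi_{U_s}*\chi_{U_t}=\chi_{U_{st}}$. Now apply Proposition \ref{prop:space}(2).
\end{proof}

\begin{theorem}\label{th:converse}
Let $S$ be a semigroup with a partial order, and let $\mC$ with the sets $V_s$ be a model of $(S,\leq)$ over a ring $K$ of characteristic zero. Then the order is admissible, and $x\mapsto F_x=\{s\in S\colon x\in V_s\}$ is a topological isomorphism $\mC\to\sC(S)$ taking $V_s$ onto $U_s$.
\end{theorem}

\begin{proof}
\emph{Step 1: $x\mapsto F_x$ is an injection into the set of filters.} We have $V_a\subseteq V_s$ if and only if $\chi_{V_a}\in KV_s=\Phi(Ks\dn)$, that is, if and only if $a\leq s$. So $F_x$ is upward closed. The $\chi_{V_s}$ span $K\mC$, so $F_x$ is non-empty and determines $x$. If $s,t\in F_x$, choose a Stone set $W$ with $x\in W\subseteq V_s\cap V_t$. Then $\chi_W$ lies in $\Phi(Ks\dn)\cap\Phi(Kt\dn)=\Phi(K(s\dn\cap t\dn))$, whence $x\in V_u$ for some $u\leq s,t$.

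\emph{Step 2: every principal filter occurs.} Suppose that $V_s$ is covered by the sets $V_a$ with $a<s$. A finite clopen partition refining this cover gives $\chi_{V_s}\in\sum_{a<s}KV_a$. Then $s$ is a linear combination of elements strictly below it, which is impossible. So there is $x_s\in V_s$ such that $s$ is minimal in $F_{x_s}$. This means that $F_{x_s}=s\up$.

\emph{Step 3: {\rm(A1)} holds.} If $a,b\leq s$, then $V_a\cap V_b\in\mB(V_s)$. Hence $\chi_{V_a}\chi_{V_b}=\sum_{c\in A}k_c\chi_{V_c}$ for a finite set $A$ and some $k_c\in K$. Evaluation at the points $x_p$ gives $\zeta_a\zeta_b=\sum_{c\in A}k_c\zeta_c$ in $K^S$. In particular, $\sum_{d\in A,\,d\geq c}k_d\in\{0,1\}$ for every $c\in A$. By descending induction on $A$, all $k_c$ belong to the subring $\Z$ of $K$.

\emph{Step 4: the spaces agree.} The map $x\mapsto F_x$ restricts to an injection $V_s\to U_s$. It is continuous, because for $a\leq s$ the preimage of $U_a$ is $V_a\in\mB(V_s)$. Its image is compact, and is dense by Step 2 and Proposition \ref{prop:space}. So it is a homeomorphism onto $U_s$. We may therefore identify $\mC$ with the space $\sC(S)$, and $V_s$ with $U_s$.

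\emph{Step 5: {\rm(A2)} and {\rm(A3)} hold.} The value of $\chi_{U_s}*\chi_{U_t}=\chi_{U_{st}}$ at $H$ is the number of factorizations of $H$ in $U_s\times U_t$. As $K$ has characteristic zero, the product of $\mC$ satisfies (UF), and Lemma \ref{lem:rigid} applies. In particular, $s\dn t\dn\subseteq(st)\dn$.

Let $u\leq st$, and let $(F,G)\in U_s\times U_t$ be the factorization of $u\up$. By \eqref{eq:factor}, the set $N=\{(a,b)\in s\dn\times t\dn\colon u\leq ab\}$ equals $(F\cap s\dn)\times(G\cap t\dn)$. So it is downward directed, which proves (A3). It follows that $H=\{ab\colon(a,b)\in N\}\up$ is a filter with $st\in H\subseteq u\up$. For $a\leq s$ and $b\leq t$ we have $ab\in H$ if and only if $(a,b)\in N$. By \eqref{eq:factor}, $H$ also has the factorization $(F,G)$, so $H=u\up$. Thus $ab\leq u$ for some $(a,b)\in N$, and then $u=ab$. This proves (A2).

By Lemma \ref{lem:rigid}, the product of $\mC$ is that of Theorem \ref{th:construction}.
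\end{proof}

\begin{remark}\label{rem:char}
The assumption on the characteristic cannot be omitted. Let $S=\{0<1\}$ with the product $\max$. The discrete semigroup $\mC=S$ with $V_0=\{0\}$ and $V_1=\{0,1\}$ is a model over $\Z/2\Z$. But (A3) fails for $u=1$, $(a_1,b_1)=(0,1)$ and $(a_2,b_2)=(1,0)$.
\end{remark}

\section{The universal Booleanization}\label{s:bool}

Without a domain operation there is no notion of a slice, so we Booleanize one principal downset at a time. Posets whose principal downsets are Boolean algebras already appear in \cite{St10}. For inverse and restriction semigroups, compare \cite{L20,Kud}.

\begin{definition} (Locally Boolean semigroups)
A semigroup $T$ with a partial order is \emph{locally Boolean} if the following hold for all $s,t\in T$:
\begin{enumerate}
\item[(L1)] $s\dn$ is a Boolean algebra whose finite joins, including the empty one, are joins in $T$;
\item[(L2)] the maps $a\mapsto at$ and $b\mapsto sb$ are morphisms of Boolean algebras $s\dn\to(st)\dn$ and $t\dn\to(st)\dn$, and $ab=at\wedge sb$ for $a\leq s$, $b\leq t$.
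\end{enumerate}
A \emph{morphism} of locally Boolean semigroups is a semigroup morphism $\psi$ which restricts to a morphism of Boolean algebras $s\dn\to\psi(s)\dn$ for every $s$.
\end{definition}

\begin{definition} (Flat morphisms)
Let $S$ have an admissible order and let $T$ be locally Boolean. An order-preserving semigroup morphism $\alpha\colon S\to T$ is \emph{flat} if, whenever $a,b\in S$ have a common upper bound, $\alpha(a)\wedge\alpha(b)$ is a finite join of elements $\alpha(c)$ with $c\leq a,b$.
\end{definition}

If the principal downsets of $S$ are semilattices, flatness means that $\alpha$ preserves their meets. Put $\sL(S)=\bigcup_{s\in S}\mB(U_s)$, ordered by inclusion, and $\iota(s)=U_s$.

\begin{theorem} (Universal property) \label{th:univ}
Let $S$ have an admissible order. Then $\sL(S)$ is a locally Boolean semigroup under the product of subsets, and $\iota\colon S\to\sL(S)$ is a flat embedding. For every flat morphism $\alpha\colon S\to T$ there is a unique morphism $\psi\colon\sL(S)\to T$ of locally Boolean semigroups with $\alpha=\psi\iota$.
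\end{theorem}

\begin{proof}
The downset of $V\in\sL(S)$ is $\mB(V)$, and its joins are unions, so (L1) holds. For $V\in\mB(U_s)$ and $W\in\mB(U_t)$, equality \eqref{eq:pairs} gives
$$VW=\lambda_{s,t}^{-1}(V\times W)\in\mB(U_{st}).$$
Since preimages respect Boolean operations, (L2) holds. The injective map $\iota$ is a morphism by (UF) and is flat by \eqref{eq:meet}.

Fix $s\in S$, and let $p$ be a prime filter of the Boolean algebra $\alpha(s)\dn$. By flatness, $\{a\leq s\colon\alpha(a)\in p\}$ is a filter of $s\dn$. This defines a map from the Stone space of $\alpha(s)\dn$ to $U_s$, under which the preimage of $U_a$ is the clopen set corresponding to $\alpha(a)$. By Stone duality we obtain a morphism of Boolean algebras $\psi_s\colon\mB(U_s)\to\alpha(s)\dn$ with $\psi_s(U_a)=\alpha(a)$ for all $a\leq s$. It is the only one, since the $U_a$ generate $\mB(U_s)$. This proves the uniqueness of $\psi$, and shows that $\psi_s$ extends $\psi_c$ when $c\leq s$.

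If $V\in\mB(U_s)\cap\mB(U_t)$, then by compactness $V$ is covered by finitely many sets $U_{c_i}$ with $c_i\leq s,t$. By (L1),
$$\psi_s(V)=\bigvee_i\psi_{c_i}(V\cap U_{c_i})=\psi_t(V).$$
So the $\psi_s$ combine into a map $\psi\colon\sL(S)\to T$ which is a morphism of Boolean algebras on each principal downset.

The maps $V\mapsto\psi(VU_t)$ and $V\mapsto\psi(V)\alpha(t)$ are morphisms of Boolean algebras $\mB(U_s)\to\alpha(st)\dn$. They agree on the generators $U_a$, so they coincide. Symmetrically, $\psi(U_sW)=\alpha(s)\psi(W)$ for $W\in\mB(U_t)$. Using (L2) in both semigroups, we conclude that
$$\psi(VW)=\psi(VU_t\cap U_sW)=\psi(V)\alpha(t)\wedge\alpha(s)\psi(W)=\psi(V)\psi(W).\qedhere$$
\end{proof}

This completes the proof of Theorem \ref{th:intro1}.

\section{Orders defined by subsemilattices}\label{s:E}

In this section $E$ is a subsemilattice of a semigroup $S$, and $E^1$ is obtained from $E$ by adjoining a new identity element $1$, which acts trivially on $S$.

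\subsection{The two-sided order}
Put $a\leq_E s$ if $a\in E^1sE^1$. We omit the subscript when no confusion can arise. The relation is reflexive and transitive, and $u\leq esf$ implies $u=euf$ for $e,f\in E^1$. In particular, if $a=esf$ and $s\leq a$, then $s=esf=a$. So $\leq_E$ is a partial order. Its principal downsets are semilattices, with
\begin{equation}\label{eq:Emeet}
esf\wedge b=ebf\qquad\text{for }b\leq s\text{ and }e,f\in E^1.
\end{equation}
Indeed, $ebf$ is a common lower bound, and any common lower bound $u$ satisfies $u=euf\leq ebf$.

\begin{theorem}\label{th:E}
The order $\leq_E$ is admissible if and only if the following holds:
\begin{enumerate}
\item[(E)] for all $s,t\in S$ and $e\in E$ there are $g,h\in E^1$ such that $seft=g\,sft\,h$ for all $f\in E^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Emeet}, condition (E) is equivalent to
\begin{equation}\label{eq:middle}
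set\leq st\quad\text{and}\quad seft=set\wedge sft\qquad\text{for all }s,t\in S,\ e,f\in E^1.
\end{equation}
Since $se\wedge sf=sef$, admissibility implies \eqref{eq:middle} by Lemma \ref{lem:meets}.

Conversely, assume \eqref{eq:middle}. The map $(E^1)^4\to s\dn\times t\dn$, $(g,e,f,h)\mapsto(gse,fth)$, is a surjective morphism of semilattices. Its composite with multiplication is
$$(g,e,f,h)\mapsto g\,seft\,h=g\,st\,h\wedge set\wedge sft.$$
By \eqref{eq:Emeet} and \eqref{eq:middle}, this is a morphism of semilattices $(E^1)^4\to(st)\dn$, and it is onto, as we see by taking $e=f=1$. Hence multiplication is a surjective morphism of semilattices, and Lemma \ref{lem:meets} applies.
\end{proof}

\begin{corollary}\label{cor:Ehr}
Let $S$ be a biEhresmann semigroup and $E=P(S)$. If $S$ satisfies \eqref{eq:identity}, then $\leq_E$ is admissible and $KS\cong K\sC(S)$. Otherwise $(S,\leq_E)$ has no model in characteristic zero.
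\end{corollary}

\begin{proof}
By Theorems \ref{th:isom}, \ref{th:converse} and \ref{th:E}, it suffices to show that \eqref{eq:identity} is equivalent to (E). Put $w=set$. Identity \eqref{eq:identity} says that $seft=w^+sft\,w^*$ for all $f\in E$. The choice $f=s^*$ yields the same equality for $f=1$, so (E) holds.

Conversely, assume (E) and write $w=g\,st\,h$. From $gw=w=wh$ we get $gw^+=w^+$ and $w^*h=w^*$. Hence $w=w^+ww^*=w^+st\,w^*$. Now \eqref{eq:middle} and \eqref{eq:Emeet} give $seft=w\wedge sft=w^+sft\,w^*$.
\end{proof}

The case $v=x$ of \eqref{eq:identity} says that multiplication preserves $\leq_E$. This is the condition defining de Barros semigroups, see \cite{Sto22}. The variety defined by \eqref{eq:identity} contains range semigroups and their duals, see Section \ref{subs:normal}. It therefore contains semigroups which are neither, such as the direct product of a partial transformation monoid on at least two points with its opposite.

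\begin{example}\label{ex:relations}
Let $S$ be the biEhresmann monoid of binary relations on a set $Y$ with $|Y|\geq2$. Let $e,f$ be the identity relations on two different singletons, and let $s=Y\times Y$. Then $ses=sfs=s$ and $sefs=\varnothing$, so (E) fails. In fact no admissible order on $S$ has $e$ and $f$ below the identity relation $i$. For such an order, (L2) in $\sL(S)$ would give $U_{ef}=U_eU_i\cap U_iU_f=U_e\cap U_f$, and then $U_{sefs}=U_{ses}\cap U_{sfs}=U_s$. This contradicts the injectivity of $\iota$.
\end{example}

\subsection{Normal subsemilattices and germs}\label{subs:normal}
We call $E$ \emph{normal} if $Es\subseteq sE^1$ for all $s\in S$. Examples are central subsemilattices and the projections of a restriction semigroup. If $E$ is normal, then $s\dn=sE^1$. Moreover (E) holds, because $et=th$ implies $seft=sft\,h$. So Theorem \ref{th:intro1} applies. For finite semigroups with central idempotents, compare \cite[Theorem 6.5]{St22}.

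Assume that $E$ is normal. Let $X$ be the Stone space of filters of $E^1$, and put $D_e=\{x\in X\colon e\in x\}$. Removing the point $\infty=\{1\}$ from $X$ leaves the spectrum $\widehat E$ of $E$. For $R\subseteq E^1\times E^1$ put
$$Z(R)=\{x\in X\colon e\in x\Leftrightarrow f\in x\text{ for all }(e,f)\in R\}.$$
Filters separate the points of every quotient of $E^1$. Hence $Z(R)=Z(R')$ if and only if $R$ and $R'$ generate the same congruence. For $s\in S$ we define a congruence on $E^1$ and a closed subset of $X$ by
$$\theta_s=\{(e,f)\colon se=sf\},\qquad\Delta_s=Z(\theta_s).$$
For $F\in\sC(S)$ and any $s\in F$, put
$$\dom(F)=\{e\in E^1\colon se\in F\},\qquad\ran(F)=\{e\in E^1\colon es\in F\}.$$
These sets do not depend on $s$. For instance, if $t,es\in F$, take $u\in F$ below both; then $u=eu\leq et$, so $et\in F$. By \eqref{eq:Emeet} they are filters of $E^1$. The maps $\dom,\ran\colon\sC(S)\to X$ are continuous, since the preimages of $D_e$ meet $U_s$ in $U_{se}$ and $U_{es}$.

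\begin{proposition}\label{prop:germs}
Let $E$ be normal.
\begin{enumerate}
\item $\dom$ maps $U_s$ homeomorphically onto $\Delta_s$. We denote the preimage of $x\in\Delta_s$ in $U_s$ by $[s,x]$.
\item If $y\in\Delta_{st}$, then $y\in\Delta_t$ and $\ran([t,y])\in\Delta_s$. The pair $([s,x],[t,y])$ is composable if and only if $x=\ran([t,y])$ and $y\in\Delta_{st}$. In that case its product is $[st,y]$, and $\ran([st,y])=\ran([s,x])$.
\item $\dom$ and $\ran$ agree on the open set $\bigcup_{e\in E}U_e$ and map it homeomorphically onto $\widehat E$. Identify this set with $\widehat E$. For $x\in\widehat E$, the product $F\cdot x$ is defined if and only if $\dom(F)=x$, and $x\cdot F$ is defined if and only if $\ran(F)=x$. When defined, these products equal $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $e\mapsto se$ induces an isomorphism of semilattices $E^1/\theta_s\to s\dn$. So $\dom$ is a continuous bijection from the compact space $U_s$ onto $\Delta_s$.

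(2) Let $H=[st,y]$ and $(F,G)=\lambda_{s,t}(H)$. For $e\in E^1$, \eqref{eq:factor} gives
$$te\in G\Leftrightarrow ste\in H,\qquad se\in F\Leftrightarrow set\in H\Leftrightarrow et\in G,\qquad es\in F\Leftrightarrow est\in H.$$
Thus $\dom(G)=y$, $\dom(F)=\ran(G)$ and $\ran(F)=\ran(H)$. Now use \eqref{eq:pairs}.

(3) For $e\in E$, the congruence $\theta_e$ is generated by $(1,e)$, so $\Delta_e=D_e$. If $e,f\in x\cap E$, then $ef\in[e,x]$, whence $f\in[e,x]$ and $[e,x]=[f,x]$. Together with (1) and the commutativity of $E$, this proves the first claim.

By (2), the stated conditions are necessary for the products to be defined. If $F=[s,x]$ and $e\in x\cap E$, then $se\in F$, so $F=[se,x]=F\cdot[e,x]$ by (2). If $F=[s,y]$ and $e\in\ran(F)\cap E$, then $es\in F$, so $F=[es,y]=[e,\ran(F)]\cdot F$.
\end{proof}

\subsection{Models which are ample categories}
We can now find the exact scope of the isomorphism theorem in the form in which it is stated in \cite{Kud}.

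\begin{theorem}\label{th:categories}
Let $E$ be a subsemilattice of $S$, and let $K$ have characteristic zero. The following are equivalent.
\begin{enumerate}
\item There are an ample category $\mC$ and an isomorphism of algebras $KS\to K\mC$ which takes each element of $S$ to the characteristic function of a compact slice, and takes $KE$ onto $K\mC^{(0)}$.
\item For all $s,t\in S$:
\begin{enumerate}
\item[(C1)] $s\in Es\subseteq sE$;
\item[(C2)] the congruence $\theta_s$ is finitely generated;
\item[(C3)] $\theta_{st}$ is generated by $\theta_t$ and the pairs $(g,h)$ such that $tg=et$ and $th=ft$ for some $(e,f)\in\theta_s$.
\end{enumerate}
\end{enumerate}
In this case $\mC$ is topologically isomorphic to the universal semigroupoid of $(S,\leq_E)$. The implication {\rm(2)}$\Rightarrow${\rm(1)} holds for every $K$.
\end{theorem}

\begin{proof}
Assume first that (C1) holds. Then $E$ is normal, and $\dom$ and $\ran$ take values in $\widehat E$. By Proposition \ref{prop:germs}, these maps make $\sC(S)$ a topological category with unit space $\widehat E$ if and only if $\dom(F)=\ran(G)$ always implies that $(F,G)$ is composable. This means that
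\begin{equation}\label{eq:cat}
\Delta_{st}=\{y\in\Delta_t\colon\ran([t,y])\in\Delta_s\}\qquad\text{for all }s,t\in S.
\end{equation}
If $y\in\Delta_t$ and $et=tg$, then $e\in\ran([t,y])$ if and only if $g\in y$. So the right-hand side of \eqref{eq:cat} is $Z(R)$, where $R$ is the generating set in (C3). Hence \eqref{eq:cat} is equivalent to (C3).

Next, $U_s$ is a slice if and only if $\Delta_s$ is open. The set $\Delta_s$ is the intersection of the clopen sets $Z(\{(e,f)\})$ with $(e,f)\in\theta_s$. By compactness of $X$, it is open if and only if finitely many of these suffice, which is (C2).

Thus (2) implies that $\sC(S)$ is an ample category in which each $U_s$ is a compact slice. The isomorphism of Theorem \ref{th:isom} takes $KE$ onto $\sum_{e\in E}KU_e=K\widehat E$. This proves (1).

Conversely, assume (1), with $s\mapsto\chi_{V_s}$. Let $W\subseteq\mC^{(0)}$ be compact-open. Then $\chi_W*\chi_{V_s}$ is the characteristic function of the clopen set of arrows in $V_s$ with range in $W$, and $\chi_{V_s}*\chi_W$ is that of the set of arrows in $V_s$ with domain in $W$. The ranges of the arrows in $V_s$ lie in some such $W$, and $V_s$ is a slice. Therefore
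$$\chi_{V_s}\in K\mC^{(0)}*\chi_{V_s}\subseteq KV_s=\chi_{V_s}*K\mC^{(0)}.$$
Pulling back to $KS$, we get $s\in K(Es)\subseteq K(sE)$, which is (C1). Hence $s\dn=sE$, and $Ks\dn$ is mapped onto $KV_s$. So $\mC$ is a model of $(S,\leq_E)$. By Theorem \ref{th:converse} we may take $\mC=\sC(S)$ and $V_s=U_s$. Then $\mC^{(0)}=\bigcup_{e\in E}U_e$, and by Proposition \ref{prop:germs}(3) the domain and range maps of $\mC$ are $\dom$ and $\ran$. The first two paragraphs now give (C3) and (C2).
\end{proof}

\section{Arbitrary restriction semigroups}\label{s:restr}

Let $S$ be a restriction semigroup and $E=P(S)$. Since $es=s(es)^*$, the subsemilattice $E$ is normal and $\leq_E$ is the natural partial order. In particular, this order is admissible. Two elements $a,b$ with a common upper bound have the meet $ab^*$.

\subsection{The universal semicategory}
A \emph{unit} of a semigroupoid is an element which acts as an identity in every defined product. Following \cite{BJK26}, a \emph{semicategory} is a semigroupoid in which every $x$ has a unit $\dom(x)$ such that $x\dom(x)$ is defined, and $xy$ is defined whenever $\dom(x)y$ is. We call it \emph{ample} if it is an ample semigroupoid and $\dom$ is a local homeomorphism onto the space of units.

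\begin{proposition}\label{prop:semicat}
$\sC(S)$ is an ample semicategory with unit space $\widehat E$. If $S$ has local units, it is the universal category of \cite{Kud}. Otherwise $KS$ is not isomorphic to the algebra of any ample category.
\end{proposition}

\begin{proof}
We have $se=sf$ if and only if $s^*e=s^*f$. Hence $\Delta_s=D_{s^*}$, which is an open subset of $\widehat E$, and $\dom$ is a local homeomorphism onto $\widehat E$. From $et=t(et)^*$ we get
\begin{equation}\label{eq:spectral}
\ran([t,y])=\{e\in E^1\colon(et)^*\in y\}.
\end{equation}
This filter contains $s^*$ if and only if $(st)^*\in y$. So \eqref{eq:cat} holds, and $F\cdot G$ is defined precisely when $\dom(F)=\ran(G)$. The first claim now follows from Proposition \ref{prop:germs}. The elements without a range unit are those with $\ran(F)=\infty$.

If $S$ has local units, there are no such elements, and \eqref{eq:spectral} is the spectral action of \cite{Kud}. By Proposition \ref{prop:germs}(1), $[s,x]=[t,x]$ if and only if there is $u\leq s,t$ with $u^*\in x$, which is the equality of germs used there. The products agree. So do the topologies, because in both of them the sets $U_s$ are open and are mapped by $\dom$ homeomorphically onto $D_{s^*}$.

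Finally, suppose that $KS\cong K\mC$ for an ample category $\mC$. Every $f\in K\mC$ satisfies $\chi_W*f=f$ for a sufficiently large compact-open set $W$ of units. So for each $s\in S$ there is $k\in KS$ with $ks=s$, and hence there is $t\in S$ with $ts=s$. Then $t^*s=s(ts)^*=s$, and $S$ has local units.
\end{proof}

\begin{remark}
The semicategory $\sC(S)$ is the universal category of $S^1$ with the unit $\infty$ deleted. So for restriction semigroups the isomorphism $KS\cong K\sC(S)$ can also be deduced from \cite[Theorem 9.5]{Kud} applied to $S^1$.
\end{remark}

\begin{example}
Theorem \ref{th:categories} covers more than restriction semigroups with their projections. Let $M$ be the commutative monoid with zero generated by $s$ and $e$, subject to $e^2=e$ and $se=0$, and let $E$ be its chain of three idempotents. For $n\geq1$, the set $\Delta_{s^n}$ consists of the smallest and the largest filter of $E$. We have $\dom=\ran$ and $\Delta_{ab}=\Delta_a\cap\Delta_b$ for all $a,b\in M$, so (C1)--(C3) hold. But $\Delta_s$ is not of the form $D_g$, so $M$ has no restriction structure with $P(M)=E$.
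\end{example}

\subsection{The universal property}
A \emph{compact slice} of $\sC(S)$ is a compact-open set on which $\dom$ is injective. Let $\sB(S)$ be the set of compact slices, and put $V^*=\dom(V)$. A compact slice $V$ is homeomorphic to $V^*$, so it is a Stone set. It is therefore a finite disjoint union of members of $\sL(S)$. Conversely, $\sL(S)\subseteq\sB(S)$.

\begin{lemma}
$\sB(S)$ is a Boolean restriction semigroup, and $\iota\colon S\to\sB(S)$ is a $(\cdot\,,{}^*)$-embedding.
\end{lemma}

\begin{proof}
Let $V=\bigsqcup_iV_i$ and $W=\bigsqcup_jW_j$ be compact slices, with $V_i,W_j\in\sL(S)$. If $F\in V$ and $G\in W$ are composable, then $\dom(F\cdot G)=\dom(G)$ determines $G$, and $\dom(F)=\ran(G)$ then determines $F$. So $VW=\bigsqcup_{i,j}V_iW_j$ is a compact slice.

The sets $V^*$ are the compact-open subsets of $\widehat E$, and they multiply by intersection. We have $VV^*=V$ and $V^*W=\{G\in W\colon\ran(G)\in V^*\}$. It follows that $(VW)^*=(V^*W)^*$ and $V^*W=W(VW)^*$. Thus $\sB(S)$ is a restriction semigroup with zero $\varnothing$, and its natural order is inclusion. Two slices are compatible exactly when their union is a slice, which is then their join. Products distribute over unions, so $\sB(S)$ is Boolean. Finally, $U_s^*=D_{s^*}=U_{s^*}$.
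\end{proof}

\begin{lemma}\label{lem:BRS}
Every Boolean restriction semigroup $T$ is locally Boolean. If $a\vee b$ exists in $T$, then $(a\vee b)^*=a^*\vee b^*$ and $s(a\vee b)=sa\vee sb$ for all $s\in T$.
\end{lemma}

\begin{proof}
The map $a\mapsto a^*$ is an order isomorphism from $t\dn$ onto the Boolean algebra $(t^*)\dn$, with inverse $e\mapsto te$. The zero is the least element of $T$. Any two elements of $t\dn$ are compatible, so they have a join in $T$, and it lies in $t\dn$. This gives (L1).

By Lemma \ref{lem:meets}, multiplication $s\dn\times t\dn\to(st)\dn$ preserves meets. So $ab=at\wedge sb$, and both maps in (L2) preserve meets, as well as the least and the greatest elements. The map $a\mapsto at$ preserves joins by the definition of $T$. Under the above order isomorphisms, $b\mapsto sb$ becomes $e\mapsto(st)^*e$, which also preserves joins. This gives (L2). For the last two formulas take $t=a\vee b$.
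\end{proof}

\begin{theorem}\label{th:univ_restr}
Let $S$ be a restriction semigroup, $T$ a Boolean restriction semigroup and $\alpha\colon S\to T$ a $(\cdot\,,{}^*)$-morphism. Then there is a unique additive morphism $\psi\colon\sB(S)\to T$ with $\alpha=\psi\iota$.
\end{theorem}

\begin{proof}
The map $\alpha$ preserves the order and the meets $a\wedge b=ab^*$ in principal downsets, so it is flat. By Lemma \ref{lem:BRS} and Theorem \ref{th:univ}, it extends to a morphism $\psi\colon\sL(S)\to T$. The maps $V\mapsto\psi(V)^*$ and $V\mapsto\psi(V^*)$ are morphisms of Boolean algebras $\mB(U_s)\to\alpha(s^*)\dn$ which agree on the generators $U_a$. Hence $\psi$ preserves $^*$.

Let $V=\bigsqcup_{i=1}^nV_i$ be a compact slice, with $V_i\in\sL(S)$. For $i\neq j$ we have $V_i^*V_j^*=\varnothing$, so $\psi(V_i)^*\psi(V_j)^*=0$. If $a^*b^*=0$, then $ab^*=0=ba^*$, so $a$ and $b$ are compatible. By induction and Lemma \ref{lem:BRS}, the join
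$$\psi(V)=\psi(V_1)\vee\dots\vee\psi(V_n)$$
exists. It does not depend on the partition, because any two partitions have a common refinement and $\psi$ preserves joins in each $\mB(V_i)$.

The extended map takes disjoint unions inside a compact slice to joins. Splitting a compact slice $V\cup W$ into $V\setminus W$, $V\cap W$ and $W\setminus V$, we see that it preserves all joins of compatible pairs. The equalities $V^*=\bigsqcup_iV_i^*$ and $VW=\bigsqcup_{i,j}V_iW_j$, together with Lemma \ref{lem:BRS} and distributivity in $T$, show that it preserves $^*$ and products.

Any additive morphism extending $\alpha$ preserves meets in principal downsets, so it restricts to a morphism of locally Boolean semigroups on $\sL(S)$. By Theorem \ref{th:univ} it agrees with $\psi$ there. Taking joins, it agrees with $\psi$ on $\sB(S)$.
\end{proof}

This completes the proof of Theorem \ref{th:intro2}. In categorical terms, $\sB$ is left adjoint to the forgetful functor from Boolean restriction semigroups with additive morphisms to restriction semigroups. If $\alpha(P(S))$ generates $P(T)$ as an ideal, then so does $\psi(P(\sB(S)))$. We thus recover \cite[Theorem 6.11]{Kud}, with uniqueness in addition.

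\section{Locally inverse semigroups}\label{s:locinv}

The \emph{natural partial order} on a regular semigroup $S$ is given by $a\leq s$ if and only if $a=es=sf$ for some idempotents $e,f$. The elements below an idempotent $p$ are the idempotents of $pSp$. The semigroup is \emph{locally inverse} if every $pSp$ is inverse, that is, if the elements below each idempotent commute. Nambooripad proved that multiplication preserves the natural order if and only if $S$ is locally inverse, see \cite{N80} or \cite[Section 6.1]{H95}.

\begin{theorem}\label{th:locinv}
The natural partial order on a regular semigroup $S$ is admissible if and only if $S$ is locally inverse. In particular, $KS\cong K\sC(S)$ for every locally inverse semigroup $S$.
\end{theorem}

\begin{proof}
Necessity follows from (A2) and Nambooripad's theorem. Let $S$ be locally inverse, so that multiplication preserves the order. Take $s,t\in S$ with inverses $s',t'$, and put $p=s's$ and $q=tt'$. The maps $e\mapsto se$ and $a\mapsto s'a$ are mutually inverse order isomorphisms between the semilattice $p\dn$ and $s\dn$. Hence $s\dn$ is a semilattice, with
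\begin{equation}\label{eq:regmeet}
a_1\wedge a_2=a_1s'a_2.
\end{equation}
Dually, $f\mapsto ft$ is an order isomorphism $q\dn\to t\dn$. We verify the condition of Lemma \ref{lem:meets}.

Let $z$ be an inverse of $pq$, and put $h=qzp$. Then
$$h^2=h,\qquad qh=h=hp,\qquad phq=pq.$$
It follows that $w=t'hs'$ is an inverse of $st$, that $ph\leq p$, and that $hq\leq q$.

If $u\leq st$, then $u=stwu=sb$, where $b=twu$. Moreover $b\leq twst=ht=(hq)t\leq qt=t$. So multiplication maps $s\dn\times t\dn$ onto $(st)\dn$.

Now let $a_i=se_i$ and $b_i=f_it$, where $e_i\leq p$ and $f_i\leq q$ for $i=1,2$. Applying \eqref{eq:regmeet} to $st$ and $w$, we obtain
$$a_1b_1\wedge a_2b_2=a_1b_1wa_2b_2=se_1(f_1h)(he_2)f_2t.$$
The elements $f_1h\leq qh=h$ and $he_2\leq hp=h$ commute, so this equals $s(e_1he_2)(f_1hf_2)t$. Since $ph$ commutes with $e_2$, we have $e_1he_2=e_1(ph)e_2=e_1e_2h$. Dually, $f_1hf_2=hf_1f_2$. Therefore
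$$a_1b_1\wedge a_2b_2=se_1e_2(phq)f_1f_2t=se_1e_2f_1f_2t=(a_1\wedge a_2)(b_1\wedge b_2).\qedhere$$
\end{proof}

\section{Concluding remarks}\label{s:last}

Theorem \ref{th:intro1} decides the existence of a model for a given order. It does not select the order. Equality is always admissible, and its model is $S$ itself, so the strength of the conclusion depends on how large an admissible order one can find. Example \ref{ex:relations} shows that the obvious candidates may be unavailable.

Two kinds of isomorphism lie outside our classification. The first consists of models which exist only in positive characteristic, as in Remark \ref{rem:char}. The second arises in Stein's work on reduced $E$-Fountain semigroups \cite{S21,S24}, where one sums over a principally finite relation which need not be transitive. It would be interesting to know whether such relations have a topological theory.

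Finally, our results are purely algebraic. The problem raised in \cite{Kud} of finding analogues of the isomorphism theorem for operator algebras makes sense for every admissible order, and locally inverse semigroups seem a natural test case.

\end{document}
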